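\documentclass[12pt]{article}

\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath, amssymb, amsthm, mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\comp}{\mathbb{C}}
\newcommand{\psh}{\operatorname{PSH}}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\eps}{\varepsilon}

\title{Metric entropy of holomorphic functions by a dimension count}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent\textbf{Abstract.}
We give a short proof of Finski's theorem on Kolmogorov's problem, which bounds the metric entropy of the bounded holomorphic functions on a domain of a Stein manifold in terms of relative capacities.
The proof takes place on the manifold itself.
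Both bounds come from one Gaussian integral, combined with the submean inequality for the upper bound and with the Cauchy-Schwarz inequality for the lower bound.

\tableofcontents

\section{Introduction}\label{sect_intro}

The subject of this paper is the number of balls that it takes to cover a bounded family of holomorphic functions.
If $A$ is a compact set in a metric space $Z$, let $N_\eps(A, Z)$ be the smallest cardinality of a cover of $A$ by closed balls of radius $\eps$.
The \textit{metric entropy} of $A$, see \cite{KolmTikh}, is
\begin{equation}
	H_\eps(A, Z) := \log N_\eps(A, Z).
\end{equation}
Let $\Omega$ be a domain in a Stein manifold of dimension $n \geq 1$, and let $K \subset \Omega$ be a non-empty compact set.
We write $H^0(\Omega)$ for the holomorphic functions on $\Omega$, and $\mathscr{C}(K)$ for the continuous functions on $K$ with the sup-norm.
\textit{Kolmogorov's problem} asks how fast the entropy of
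\begin{equation}
	A_K^\Omega := \big\{ f|_K : f \in H^0(\Omega), \ |f| \leq 1 \text{ on } \Omega \big\} \subset \mathscr{C}(K)
\end{equation}
grows when $\eps \to 0$.

The answer involves the capacity of Bedford-Taylor \cite{BT}.
A manifold $M$ is \textit{hyperconvex} if there is a continuous plurisubharmonic (psh) function $\rho < 0$ on $M$ with $\{ \rho < c \} \Subset M$ for all $c < 0$.
The \textit{relative capacity} of a compact set $K$ in such a manifold is
\begin{equation}\label{eq_cap}
	C(K, M) := \sup \Big\{ \int_K (dd^c u)^n : u \in \psh(M), \ -1 \leq u \leq 0 \Big\}.
\end{equation}

Following \cite{Fin}, we attach two numbers to the pair $(K, \Omega)$.
The first uses the \textit{envelope of holomorphy} $\widehat{\Omega}$, see \cite{Rossi}.
This is a connected Stein manifold containing $\Omega$ as an open subset, to which every $f \in H^0(\Omega)$ extends holomorphically.
We exhaust $\widehat{\Omega}$ by an increasing sequence of relatively compact hyperconvex domains $Y_i$ and set
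\begin{equation}\label{eq_cap_env}
	C(K, \widehat{\Omega}) := \lim_{i \to \infty} C(K, Y_i).
\end{equation}
Since (\ref{eq_cap}) decreases as $M$ grows, the limit exists and is the same for all exhaustions.
The second number is
\begin{equation}\label{eq_cap_low}
	\underline{C}(K, \Omega) := \sup_M C(K, M),
\end{equation}
where $M$ ranges over the hyperconvex Stein manifolds in which $\Omega$ is open and relatively compact, and the supremum of the empty family is $0$.
Our purpose is to give a simple proof of the following result.

\begin{thm}[{Finski \cite[Theorem 1.1]{Fin}}]\label{thm_main}
	For every domain $\Omega$ in a Stein manifold of dimension $n$ and every non-pluripolar compact set $K \subset \Omega$,
	\begin{equation}\label{eq_main}
		\frac{2 \underline{C}(K, \Omega)}{(n + 1)!}
		\leq
		\liminf_{\eps \to 0} \frac{H_\eps(A_K^\Omega, \mathscr{C}(K))}{(\log \eps^{-1})^{n + 1}}
		\leq
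		\limsup_{\eps \to 0} \frac{H_\eps(A_K^\Omega, \mathscr{C}(K))}{(\log \eps^{-1})^{n + 1}}
		\leq
		\frac{2 C(K, \widehat{\Omega})}{(n + 1)!}.
	\end{equation}
\end{thm}

\begin{rem}
	a) When $\Omega$ is strictly hyperconvex, for example strictly pseudoconvex, both capacities in (\ref{eq_main}) equal $C(K, \Omega)$, so the limit exists; see \cite[Remark 1.2]{Fin}.

	b) The proof below applies to any non-empty compact set $K$, pluripolar or not.
\end{rem}

We recall how such asymptotics were obtained before.
The case of one variable goes back to Babenko and Erokhin; see \cite{Zakh} for the history.
In several variables, Zakharyuta reduced the problem to a conjecture on approximation by pluricomplex Green functions, see \cite{Zakh}, which Nivoche \cite{Niv} proved in $\comp^n$.

A second solution in $\comp^n$, the closest to ours, is due to Bandtlow-Nivoche \cite{BN}.
They derive the lower bound from the concentration of eigenvalues of Toeplitz operators, which rests on the asymptotics of weighted Bergman kernels on and off the diagonal.
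They remark in \cite[\S 1.2]{BN} that this method does not seem to give the sharp upper bound, and prove that bound with special holomorphic polyhedra and the Bergman-Weil formula.

Finski \cite{Fin} treats general Stein manifolds by making the problem algebraic.
His proof uses Stout's algebraization theorem, the polynomial approximation theorem of Siciak and Zeriahi, resolution of singularities, and the theorem of Berman-Boucksom \cite{BB} on volumes of unit balls for big line bundles.
The capacity is then recovered as a limit of Monge-Amp\`ere energies.

Our proof uses none of these tools.
From complex analysis it needs the basic results of Bedford-Taylor and two classical approximation theorems for psh functions, all stated in Section \ref{sect_cap}.
Its core is a dimension count, which we now describe.

Let $M$ be a complex manifold of dimension $n$ with a smooth positive volume form, and let $U \Subset G \Subset M$ be non-empty open sets.
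For $t \geq 0$, denote by $\nu(t)$ the largest dimension of a subspace $E \subset H^0(G) \cap L^2(G)$ such that
\begin{equation}\label{eq_nu}
	\| f \|_{L^2(G)} \leq e^t \| f \|_{L^2(U)} \quad \text{for all } f \in E.
\end{equation}
We call $\nu$ the \textit{counting function} of $(U, G)$.
A \textit{Fubini-Study potential} on $M$ is a function $\phi = c \log |F|$, where $c > 0$ and $F : M \to \comp^m \setminus \{ 0 \}$ is a holomorphic map inducing an injective immersion $[F] : M \to \mathbb{P}^{m - 1}$.

\begin{thm}\label{thm_count}
	Let $\phi$ be a Fubini-Study potential on $M$.

	a) If $S \subset G$ is compact and $\inf_{G \setminus S} \phi - \sup_U \phi > 1$, then
	\begin{equation}
		\limsup_{t \to \infty} \frac{n! \, \nu(t)}{t^n} \leq \int_S (dd^c \phi)^n.
	\end{equation}

	b) If $\sup_G \phi - \inf_U \phi < 1$, then
	\begin{equation}
		\liminf_{t \to \infty} \frac{n! \, \nu(t)}{t^n} \geq \int_U (dd^c \phi)^n.
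	\end{equation}
\end{thm}

For a), we observe that a function satisfying (\ref{eq_nu}) has almost all of its mass on $S$ once it is weighted by $e^{-2 t \phi}$.
The dimension can then be bounded as on a compact manifold, by the argument Berman \cite{Ber} gave for the weak holomorphic Morse inequalities.

For b), we compare the trace of an operator with the trace of its square.
This idea is due to Landau \cite{Lan}; it was used in several complex variables by Lindholm \cite{Lin} and brought to Kolmogorov's problem in \cite{BN}.
Here we apply it to an explicit finite matrix made of the tensor powers of $F$, much as in the proof of Welch's inequality \cite{Wel}.
Thus we need neither Bergman kernel asymptotics nor a solution of a $\overline{\partial}$-equation.

The plan is the following.
Section \ref{sect_entr} bounds the entropy in terms of the counting function, and Section \ref{sect_count} proves Theorem \ref{thm_count}.
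Section \ref{sect_cap} provides potentials for which the integrals in that theorem are close to the capacity.
Section \ref{sect_proof} deduces Theorem \ref{thm_main}.

\textbf{Notation.}
As in \cite{Fin}, we normalize $dd^c = \frac{\sqrt{-1}}{\pi} \partial \overline{\partial}$.
If $\lambda$ is the Lebesgue measure on $\comp^n$, this gives $\frac{1}{n!} (\frac{1}{2} dd^c |z|^2)^n = \pi^{-n} d\lambda$.
Hermitian products are linear in the first variable, $\| f \|_L$ is the supremum of $|f|$ over $L$, and $v^*$ is the upper semicontinuous regularization of $v$.
The relative extremal function of a compact set $L$ in a manifold $Y$ is
\begin{equation}\label{eq_extr}
	u_{L, Y} := \sup \big\{ u \in \psh(Y) : u \leq 0 \text{ on } Y, \ u \leq -1 \text{ on } L \big\}.
\end{equation}
It takes values in $[-1, 0]$ and equals $-1$ on $L$.

\section{Metric entropy and the counting function}\label{sect_entr}

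In this section we turn bounds on the counting function into bounds on the entropy.
Passing through Hilbert spaces in this way is a standard device in the subject, see \cite{Mit, Zakh}.
We keep the sets $U \Subset G \Subset M$ of the Introduction and fix a compact set $K \subset M$.

\begin{prop}\label{prop_entr}
	a) If $K \subset U$, then
	\begin{equation}
		\limsup_{\eps \to 0} \frac{H_\eps(A_K^M, \mathscr{C}(K))}{(\log \eps^{-1})^{n + 1}}
		\leq
		\frac{2}{(n + 1)!} \limsup_{t \to \infty} \frac{n! \, \nu(t)}{t^n}.
	\end{equation}

	b) Let $\Omega \Subset G$ be a domain containing $K$ and $U$, and let $0 < \theta < 1$.
	If $u_{K, \Omega} \leq - \theta$ on $U$, then
	\begin{equation}
		\liminf_{\eps \to 0} \frac{H_\eps(A_K^\Omega, \mathscr{C}(K))}{(\log \eps^{-1})^{n + 1}}
		\geq
		\frac{2 \theta^{n + 1}}{(n + 1)!} \liminf_{t \to \infty} \frac{n! \, \nu(t)}{t^n}.
	\end{equation}
\end{prop}

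We compare both sets with
\begin{equation}
	\mathcal{E} := \big\{ f|_U : f \in H^0(G), \ \| f \|_{L^2(G)} \leq 1 \big\} \subset L^2(U).
\end{equation}
This is an ellipsoid, and its entropy is given by the usual volume argument, cf. \cite{Mit}, \cite[\S 2]{Fin}.

\begin{lem}\label{lem_ell}
	Put $I(t) := 2 \int_0^t \nu(s) \, ds$. For $0 < \eps \leq 1$, we have
	\begin{equation}
		I(\log \eps^{-1}) \leq H_\eps(\mathcal{E}, L^2(U)) \leq I(\log \eps^{-1} + \log 6).
	\end{equation}
\end{lem}

\begin{proof}
	The restriction map $H^0(G) \cap L^2(G) \to L^2(U)$ has norm at most $1$ and is compact by Montel's theorem.
	Its non-zero singular values $e^{-t_1} \geq e^{-t_2} \geq \cdots$ are the semi-axes of $\mathcal{E}$, and $\nu(t) = \# \{ j : t_j \leq t \}$ by the min-max principle.

	Let $t := \log \eps^{-1}$ and $d := \nu(t)$.
	Let $\mathcal{E}' \subset \comp^d$ be the orthogonal projection of $\mathcal{E}$ to the span of its first $d$ axes, and let $B \subset \comp^d$ be the ball of radius $\eps$ about $0$.
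	Then $B \subset \mathcal{E}'$ and
	\[
		\frac{{\rm vol}(\mathcal{E}')}{{\rm vol}(B)} = \prod_{j = 1}^d e^{2 (t - t_j)} = e^{I(t)}.
	\]
	A cover of $\mathcal{E}$ by $\eps$-balls projects to a cover of $\mathcal{E}'$ by translates of $B$, which gives the first inequality.

	For the second, take a maximal subset of $\mathcal{E}'$ whose points are at mutual distances $> \eps$.
	The balls of radius $\eps / 2$ about these points are disjoint and lie in $\frac{3}{2} \mathcal{E}'$.
	So there are at most $3^{2d} e^{I(t)} \leq e^{I(t + \log 3)}$ points.
	The $\eps$-balls about them cover $\mathcal{E}'$ by maximality.
	The remaining semi-axes are shorter than $\eps$, so the $2 \eps$-balls cover $\mathcal{E}$.
	We conclude by replacing $\eps$ with $\eps / 2$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_entr}]
	a) Choose $b \geq 1$ such that $\| f \|_{L^2(G)} \leq b \| f \|_M$ and $\| f \|_K \leq b \| f \|_{L^2(U)}$ for all $f \in H^0(M)$.
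	The functions with $\| f \|_M \leq 1$ restrict to elements of $b \mathcal{E}$, a set covered by $N_\eta(\mathcal{E}, L^2(U))$ balls of radius $b \eta$.
	Two such functions in the same ball differ by at most $2 b^2 \eta$ on $K$.
	Take $\eta := \eps / (2 b^2)$ and select one function from each ball that contains any.
	By Lemma \ref{lem_ell},
	\[
		H_\eps(A_K^M, \mathscr{C}(K)) \leq H_\eta(\mathcal{E}, L^2(U)) \leq I \big( \log \eps^{-1} + \log (12 b^2) \big).
	\]
	The claim follows, because $2 \int_0^t \frac{s^n}{n!} ds = \frac{2 t^{n + 1}}{(n + 1)!}$.

	b) Choose $b \geq 1$ such that $\| f \|_\Omega \leq b \| f \|_{L^2(G)}$ and $\| f \|_{L^2(U)} \leq b \| f \|_U$ for all $f \in H^0(G)$.
	The functions with $\| f \|_{L^2(G)} \leq 1$ restrict to elements of $b A_K^\Omega$, a set covered by $N_\eps(A_K^\Omega, \mathscr{C}(K))$ balls of radius $b \eps$.
	If two such functions $f_1, f_2$ are in the same ball, then $g := (f_1 - f_2) / (2b)$ satisfies $\| g \|_\Omega \leq 1$ and $\| g \|_K \leq \eps$.
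	For $\eps < 1$, the definition (\ref{eq_extr}) gives $\log |g| \leq \log (\eps^{-1}) \cdot u_{K, \Omega}$.
	Hence $\| g \|_U \leq \eps^\theta$, and $\| f_1 - f_2 \|_{L^2(U)} \leq \eta := 2 b^2 \eps^\theta$.
	For small $\eps$, Lemma \ref{lem_ell} now yields
	\[
		H_\eps(A_K^\Omega, \mathscr{C}(K)) \geq H_\eta(\mathcal{E}, L^2(U)) \geq I \big( \theta \log \eps^{-1} - \log (2 b^2) \big),
	\]
	and the claim follows as in a).
\end{proof}

\section{Dimension count through Fubini-Study potentials}\label{sect_count}

This section is devoted to Theorem \ref{thm_count}.
Write $\phi = c \log |F|$ with $F : M \to \comp^m \setminus \{ 0 \}$, and put
\begin{equation}
	\mu := \frac{1}{n!} (dd^c \log |F|)^n,
	\qquad
	q(x, y) := \frac{|\langle F(y), F(x) \rangle|^2}{|F(x)|^2 |F(y)|^2}.
\end{equation}
Since $[F]$ is an injective immersion, $\mu$ is a smooth positive volume form, and $q(x, y) < 1$ for $x \neq y$.
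The next lemma contains all the analysis that we need.
Its first inequality is the local holomorphic Morse inequality in degree zero, cf. \cite[Theorem 1.1]{Ber}.

\begin{lem}\label{lem_gauss}
	Let $S \subset G$ be compact.
	As the integer $k$ tends to infinity, we have, uniformly in $x \in S$ and $f \in H^0(G)$,
	\begin{align}
		|f(x)|^2 |F(x)|^{-2k} & \leq (1 + o(1)) \, k^n \int_G |f|^2 |F|^{-2k} d\mu, \label{eq_submean}
		\\
		\int_G q(x, y)^k d\mu(y) & = (1 + o(1)) \, k^{-n}. \label{eq_peak}
	\end{align}
\end{lem}

\begin{proof}
	Take an orthonormal basis of $\comp^m$ whose first vector is $F(x) / |F(x)|$.
	Near $x$ we can write $F = h \cdot (1, w)$, where $h$ and $w$ are holomorphic, $h(x) = |F(x)|$, $w(x) = 0$, and $dw_x$ is injective.
	Then
	\[
		q(x, \cdot) = \frac{|h|^2}{|F|^2} = \frac{1}{1 + |w|^2},
		\qquad
		dd^c \log |F| = \frac{1}{2} dd^c \log (1 + |w|^2).
	\]
	In holomorphic coordinates $z$ centered at $x$ for which $dw_x$ is an isometry, we obtain
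	\begin{equation}\label{eq_taylor}
		q(x, \cdot) = \exp \big( - |z|^2 + O(|z|^3) \big),
		\qquad
		d\mu = (1 + O(|z|)) \, \pi^{-n} d\lambda(z).
	\end{equation}
	As $S$ is compact, we can obtain these coordinates from finitely many fixed charts by affine maps that are uniformly bounded together with their inverses.
	So there is $r > 0$, independent of $x \in S$, such that the ball $\{ |z| < r \}$ lies in $G$, and on this ball (\ref{eq_taylor}) holds with uniform constants and $0 < q(x, \cdot) \leq e^{-|z|^2 / 2}$.
	On the rest of $\overline{G}$, compactness bounds $q(x, \cdot)$ by a constant smaller than $1$ and independent of $x \in S$.

	On the ball $B := \{ |z| < k^{-2/5} \}$ we have $k |z|^3 \leq k^{-1/5}$. Therefore
	\begin{equation}\label{eq_gauss}
		q(x, \cdot)^k d\mu = (1 + o(1)) \, \pi^{-n} e^{-k |z|^2} d\lambda \ \text{ on } B,
		\qquad
		\int_B \pi^{-n} e^{-k |z|^2} d\lambda = (1 + o(1)) \, k^{-n}.
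	\end{equation}
	On $G \setminus B$ we have $q(x, \cdot)^k \leq \exp(- k^{1/5} / 2)$ for large $k$, and (\ref{eq_peak}) follows.

	Next, $f / h^k$ is holomorphic on $B$, and the Gaussian weight is radial.
	By (\ref{eq_gauss}) and the submean inequality on spheres,
	\[
		\int_B |f|^2 |F|^{-2k} d\mu
		=
		\int_B |f / h^k|^2 q(x, \cdot)^k d\mu
		\geq
		(1 - o(1)) \, k^{-n} |f(x)|^2 |h(x)|^{-2k}.
	\]
	This gives (\ref{eq_submean}).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_count}]
	Let $t \to \infty$ and $k := \lceil c t \rceil$, so that
	\begin{equation}\label{eq_scale}
		k^n \mu = (1 + o(1)) \frac{t^n}{n!} (dd^c \phi)^n.
	\end{equation}
	On $G$, the function $|F|^k$ is comparable to $e^{t \phi}$, and $\mu$ to the volume form of $M$, with constants independent of $t$.
	The sign $\lesssim$ stands for an inequality up to a factor that depends neither on $t$ nor on the function being estimated.

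	a) Put $\kappa := \inf_{G \setminus S} \phi - \sup_U \phi - 1 > 0$, and let $E$ be a space of dimension $\nu(t)$ satisfying (\ref{eq_nu}).
	For $f \in E$,
	\begin{equation}\label{eq_conc}
		\int_{G \setminus S} |f|^2 |F|^{-2k} d\mu
		\lesssim
		e^{2t - 2t \inf_{G \setminus S} \phi} \| f \|_{L^2(U)}^2
		\lesssim
		e^{- 2 \kappa t} \int_U |f|^2 |F|^{-2k} d\mu.
	\end{equation}
	Let $(f_j)$ be a basis of $E$ which is orthonormal in $L^2(G, |F|^{-2k} d\mu)$.
	By (\ref{eq_conc}), each $f_j$ has mass $1 - O(e^{- 2 \kappa t})$ on $S$.
	Moreover, $\sum_j |f_j(x)|^2$ is the maximum of $|f(x)|^2$ over the $f \in E$ of weighted norm one, so it is controlled by (\ref{eq_submean}).
	Hence
	\[
		(1 - o(1)) \, \nu(t) \leq \int_S \sum_j |f_j|^2 |F|^{-2k} d\mu \leq (1 + o(1)) \, k^n \mu(S).
	\]
	By (\ref{eq_scale}), this proves a).

	b) Let $V \subset (\comp^m)^{\otimes k}$ be the space of symmetric tensors; its dimension is at most $(k + 1)^{m - 1}$.
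	The unit vectors $e_x := F(x)^{\otimes k} / |F(x)|^k \in V$ satisfy $|\langle e_x, e_y \rangle|^2 = q(x, y)^k$.
	Define a positive semidefinite operator $T$ on $V$ by
	\[
		T v := \int_U \langle v, e_x \rangle \, e_x \, d\mu(x).
	\]
	Using (\ref{eq_peak}) with $S = \overline{U}$, we find
	\[
		\tr T = \mu(U),
		\qquad
		\tr T^2 = \int_U \int_U q(x, y)^k d\mu(y) d\mu(x) \leq (1 + o(1)) \, k^{-n} \mu(U).
	\]
	Let $W \subset V$ be spanned by the eigenvectors of $T$ with eigenvalues $\geq k^{-m}$.
	The other eigenvalues add up to at most $k^{-m} \dim V = o(1)$.
	The Cauchy-Schwarz inequality thus gives $(\mu(U) - o(1))^2 \leq \dim W \cdot \tr T^2$, whence
	\begin{equation}\label{eq_dim_w}
		\dim W \geq (1 - o(1)) \, k^n \mu(U).
	\end{equation}
	For $v \in W$, the holomorphic function $f_v := \langle F^{\otimes k}, v \rangle$ satisfies
	\[
		|f_v| \leq |v| \cdot |F|^k,
		\qquad
		\int_U |f_v|^2 |F|^{-2k} d\mu = \langle T v, v \rangle \geq k^{-m} |v|^2.
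	\]
	So the antilinear map $v \mapsto f_v$ is injective on $W$, and
	\[
		\| f_v \|_{L^2(G)}
		\lesssim
		e^{t \sup_G \phi} |v|
		\lesssim
		k^{m / 2} e^{t (\sup_G \phi - \inf_U \phi)} \| f_v \|_{L^2(U)}.
	\]
	As $\sup_G \phi - \inf_U \phi < 1$, the space $\{ f_v : v \in W \}$ satisfies (\ref{eq_nu}) for large $t$.
	Thus $\nu(t) \geq \dim W$, and b) follows from (\ref{eq_scale}) and (\ref{eq_dim_w}).
\end{proof}

\section{Relative capacity and Fubini-Study potentials}\label{sect_cap}

We now show that the potentials in Theorem \ref{thm_count} can be chosen so that each of its two bounds comes arbitrarily close to the capacity.

\begin{prop}\label{prop_cap}
	Let $K$ be a non-empty compact subset of a hyperconvex Stein manifold $M$.

	a) Let $\gamma > C(K, M)$.
	There are open sets $U \Subset G \Subset M$ with $K \subset U$, a compact set $S \subset G$ and a Fubini-Study potential $\phi$ on $M$ such that
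	\begin{equation}
		\inf_{G \setminus S} \phi - \sup_U \phi > 1,
		\qquad
		\int_S (dd^c \phi)^n < \gamma.
	\end{equation}

	b) Let $0 < \gamma < C(K, M)$ and $0 < \theta < 1$.
	Let $\Omega$ be a domain and $G$ an open set with $K \subset \Omega \Subset G \Subset M$, and consider the open set $U := \{ x \in \Omega : u_{K, \Omega}^*(x) < - \theta \}$.
	There is a Fubini-Study potential $\phi$ on $M$ such that
	\begin{equation}
		\sup_G \phi - \inf_G \phi < 1,
		\qquad
		\int_U (dd^c \phi)^n > \gamma.
	\end{equation}
\end{prop}

We use three results of Bedford-Taylor \cite{BT}; see also \cite[Chapters 3 and 4]{Kli}.
They hold on manifolds, since the first two are local and the third is proved by balayage in coordinate balls.
\begin{itemize}
	\item[(P1)] If a uniformly bounded sequence of psh functions $u_j$ decreases, or increases almost everywhere, to a psh function $u$, then $(dd^c u_j)^n \to (dd^c u)^n$ weakly.
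	\item[(P2)] If $v$ is the supremum of a family of non-positive psh functions, then $v^*$ is psh, and the set $\{ v < v^* \}$ is null both for the volume and for every measure $(dd^c u)^n$ with $u$ bounded and psh.
	\item[(P3)] If $L$ is a compact subset of a hyperconvex manifold $M$, then $(dd^c u_{L, M}^*)^n = 0$ on $M \setminus L$.
\end{itemize}
Recall that if positive measures $\sigma_j$ converge weakly to $\sigma$, then $\limsup \sigma_j(S) \leq \sigma(S)$ for compact $S$, and $\liminf \sigma_j(U) \geq \sigma(U)$ for open $U$.

We also use two approximation theorems on a Stein manifold $M$.
\begin{itemize}
	\item[(A1)] (Forn{\ae}ss-Narasimhan \cite[Theorem 5.5]{FN}.) Every psh function on $M$ is the limit of a decreasing sequence of continuous psh functions.
	\item[(A2)] (The Lelong-Bremermann lemma \cite{Bre}; see \cite{AZ} for Stein manifolds.) Every continuous psh function on $M$ is a locally uniform limit of functions $c \log \max \{ |f_1|, \ldots, |f_l| \}$, where $c > 0$ and $f_1, \ldots, f_l \in H^0(M)$.
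\end{itemize}

\begin{lem}\label{lem_appr}
	Let $u$ be a bounded psh function on a Stein manifold $M$, and let $G \Subset M$ be open.
	There is a sequence of Fubini-Study potentials $\phi_i$ on $M$ which decreases to $u$ on $\overline{G}$.
\end{lem}

\begin{proof}
	We first check that a continuous psh function can be approximated uniformly on $\overline{G}$ by Fubini-Study potentials.
	By (A2), it is enough to approximate $c \log \max_j |f_j|$, where $f_1, \ldots, f_l$ have no common zero on $\overline{G}$.
	This function differs from $\frac{c}{p} \log |(f_1^p, \ldots, f_l^p)|$ by at most $\frac{c}{2p} \log l$, which is small for large integers $p$.
	For fixed $p$, the latter function is the uniform limit on $\overline{G}$, as $\eta \to 0^+$, of the Fubini-Study potentials
	\[
		\frac{c}{p} \log \big| (f_1^p, \ldots, f_l^p, \eta, \eta g) \big|,
	\]
	where $g$ is a holomorphic embedding of $M$ into a Euclidean space.

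	Now let $v_i$ be continuous psh functions decreasing to $u$, as in (A1).
	Choose Fubini-Study potentials with $v_i + 2^{-i} \leq \phi_i \leq v_i + 2^{1 - i}$ on $\overline{G}$.
	They decrease to $u$ there.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_cap}]
	a) Let $L_j$ be compact neighborhoods of $K$ decreasing to $K$, and put $u_j := u_{L_j, M}^*$.
	By (P2), the $u_j$ are psh and increase almost everywhere to a psh function $v$ with $-1 \leq v \leq 0$.
	By (P3) and (P1), for each $l$,
	\[
		\limsup_{j \to \infty} \int_M (dd^c u_j)^n
		=
		\limsup_{j \to \infty} \int_{L_l} (dd^c u_j)^n
		\leq
		\int_{L_l} (dd^c v)^n.
	\]
	As $l \to \infty$, the right-hand side tends to $\int_K (dd^c v)^n \leq C(K, M) < \gamma$.
	We can therefore fix $j$ and $0 < \delta < 1/2$ such that $u := u_j$ satisfies $\int_M (dd^c u)^n < (1 - 2 \delta)^n \gamma$.

	Let $U$ be an open neighborhood of $K$ whose closure lies in the interior of $L_j$, so that $u = -1$ on $\overline{U}$.
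	If $\rho$ is a negative psh exhaustion of $M$, then $u \geq A \rho$ for large $A$, by (\ref{eq_extr}).
	Hence the closure $S$ of $\{ u < - \delta \}$ is compact, and it contains $\overline{U}$.
	Take an open set $G$ with $S \subset G \Subset M$, and let $\phi_i$ be given by Lemma \ref{lem_appr}.

	We have $\phi_i \geq u \geq - \delta$ on $G \setminus S$.
	For large $i$, Dini's theorem gives $\sup_U \phi_i < -1 + \delta$, and (P1) gives $\int_S (dd^c \phi_i)^n < (1 - 2 \delta)^n \gamma$.
	Then $\phi := \phi_i / (1 - 2 \delta)$ has the required properties.

	b) By (\ref{eq_cap}), there are $\delta > 0$ and $u \in \psh(M)$ with $-1 \leq u \leq 0$ and $\int_K (dd^c u)^n > (1 + \delta)^n \gamma$.
	On $K \setminus U$ we have $u_{K, \Omega} = -1 < u_{K, \Omega}^*$.
	By (P2), this set carries no mass of $(dd^c u)^n$, so $\int_U (dd^c u)^n > (1 + \delta)^n \gamma$.

	Let $\phi_i$ be given by Lemma \ref{lem_appr}.
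	The compact sets $\overline{G} \cap \{ \phi_i \geq \delta \}$ decrease to the empty set, so $-1 \leq \phi_i < \delta$ on $\overline{G}$ for large $i$.
	By (P1), we also have $\int_U (dd^c \phi_i)^n > (1 + \delta)^n \gamma$ for large $i$.
	Then $\phi := \phi_i / (1 + \delta)$ has the required properties.
\end{proof}

\section{Upper and lower bounds on the entropy}\label{sect_proof}

It remains to combine the three preceding sections.
The passage to the envelope of holomorphy is the same as in \cite[\S 7]{Fin}.

\begin{proof}[Proof of Theorem \ref{thm_main}]
	We begin with the upper bound.
	Let $f \in H^0(\Omega)$ satisfy $|f| \leq 1$.
	For $a \in \comp$ with $|a| > 1$, both $f - a$ and $1 / (f - a)$ extend to $\widehat{\Omega}$, and the product of the extensions is $1$.
	So the extension of $f$ omits all such values $a$, which means that $A_K^\Omega = A_K^{\widehat{\Omega}}$.

	Let $\psi$ be a smooth strictly psh exhaustion function of $\widehat{\Omega}$.
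	For large $i$, let $Y_i$ be the component of $\{ \psi < i \}$ containing $K$.
	The $Y_i$ are relatively compact hyperconvex Stein domains exhausting $\widehat{\Omega}$, and $A_K^\Omega \subset A_K^{Y_i}$.
	Fix $i$ and $\gamma > C(K, Y_i)$, and take $U$, $G$, $S$, $\phi$ from Proposition \ref{prop_cap}a) with $M = Y_i$.
	Proposition \ref{prop_entr}a) and Theorem \ref{thm_count}a) give
	\[
		\limsup_{\eps \to 0} \frac{H_\eps(A_K^\Omega, \mathscr{C}(K))}{(\log \eps^{-1})^{n + 1}}
		\leq
		\frac{2}{(n + 1)!} \int_S (dd^c \phi)^n
		<
		\frac{2 \gamma}{(n + 1)!}.
	\]
	We let $\gamma \to C(K, Y_i)$, then $i \to \infty$, and use (\ref{eq_cap_env}).

	For the lower bound, we may assume that $\underline{C}(K, \Omega) > 0$.
	Fix $0 < \gamma < \underline{C}(K, \Omega)$ and $0 < \theta < 1$.
	By (\ref{eq_cap_low}), there is a hyperconvex Stein manifold $M$ with $\Omega \Subset M$ and $C(K, M) > \gamma$.
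	Choose an open set $G$ with $\Omega \Subset G \Subset M$, and take $U$, $\phi$ from Proposition \ref{prop_cap}b).
	The set $U \subset \Omega$ is non-empty because it has positive mass, and $u_{K, \Omega} \leq - \theta$ on it.
	Proposition \ref{prop_entr}b) and Theorem \ref{thm_count}b) give
	\[
		\liminf_{\eps \to 0} \frac{H_\eps(A_K^\Omega, \mathscr{C}(K))}{(\log \eps^{-1})^{n + 1}}
		\geq
		\frac{2 \theta^{n + 1}}{(n + 1)!} \int_U (dd^c \phi)^n
		>
		\frac{2 \theta^{n + 1} \gamma}{(n + 1)!}.
	\]
	Letting $\theta \to 1$ and $\gamma \to \underline{C}(K, \Omega)$ completes the proof.
\end{proof}

\end{document}
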